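# Optimal self-avoiding paths at the percolation threshold: fluctuation orders and absence of disorder chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** By conditioning on the optimal path, and by an anti-concentration estimate for crossing energies, we determine how geometry and bond energies contribute to the fluctuations of optimal undirected paths on the diluted square lattice. At the percolation threshold the total energy fluctuation has the order of the minimal path length $N$. Hence $\omega=D_{\min}>1$, which corrects the estimate $\omega=1.02\pm0.06$. On a fixed cluster the energy variance has exactly the order $N$, so the bond energies contribute with exponent $D_{\min}/2$. For smooth energy distributions this contribution is Gaussian. There is no disorder chaos at threshold: optimal paths for independent energies on the same cluster share a positive fraction of their bonds. For smooth distributions this fraction vanishes at every concentration above threshold, so the path detaches discontinuously. All results are proved, without use of conformal invariance.

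## I. INTRODUCTION

Paths of minimal energy in a random environment model domain walls in disordered magnets and are closely related to growing interfaces [1,2]. A directed path in two dimensions is self-affine, and its energy fluctuations over a distance $L$ grow as $L^\omega$ with $\omega=1/3$. Balents and Kardar [3] studied how this changes when some of the bonds are forbidden.

Seno, Stella and Vanderzande [4] removed the directedness constraint. Their transfer matrix and hierarchical lattice calculations indicated that, at the percolation threshold, the optimal path acquires the dimension $D_{\min}$ of the shortest path. They estimated $\omega=1.02\pm0.06$ there and attributed the fluctuations to the geometry of the cluster. On hierarchical lattices they also found that the optimal path leaves the shortest one with a probability vanishing continuously at threshold. The corresponding behaviour on a Euclidean lattice was left open.

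Much has since been learned about the shortest path. Its length exponent is strictly larger than $1$ [5] and strictly smaller than that of the lowest crossing [6]. Simulations give $D_{\min}=1.13077(2)$ [7]. Recently Đanković, Markering, Miller and Yuan [8] obtained the scaling limit of the shortest path metric on the triangular lattice, and with it the existence of $D_{\min}$. These works concern the leading order of the length.

Above threshold the variance of the shortest length is known to be sublinear [9,10], as in the undiluted problem [11]. Sublinear variance is equivalent to *chaos*, meaning that a small change of the disorder alters almost all of the optimal path [12,13,14].

The question that remains is whether geometry really fixes the optimal path at threshold. A critical cluster has loops of every size, so each bond of the path can be bypassed on about $\log L$ scales. If the energies could reverse the choice with a fixed probability on each scale, chaos would persist, and the energy variance on a given cluster would be much smaller than the path length. To exclude this, one must show that near ties are summably rare as seen from a typical bond of the optimal path. The difficulty is that this path selects its own environment.

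In this paper we prove such an estimate on the square lattice. It gives the exact order of the energy variance on a fixed cluster and a central limit theorem. To our knowledge, neither was available on any planar lattice at threshold.

The next section defines the model, states the results and treats the total fluctuation. The third section contains the estimate on near ties. The fourth derives its consequences and compares them with the situation above threshold. Concluding remarks are in the fifth.

## II. OPTIMAL SELF-AVOIDING PATHS ON THE DILUTED SQUARE LATTICE

We use periodic transverse boundary conditions, on the cylinder $\mathbb Z\times(\mathbb Z/4L\mathbb Z)$. Distances are taken in the maximum norm, and $B(x,r)$ is the box of radius $r$ about $x$. Each bond is independently open (accessible) with probability $p$, which is the $1-p$ of ref. [4]. The threshold is $p_c=1/2$. We call the set $G$ of open bonds the *geometry*.

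The bonds carry independent energies $\tau_e$, independent of $G$. Their law $\nu$ is supported in $[a,b]$, with $a>0$, and is not a point mass. This includes the two-valued law of ref. [4]. We call $\nu$ *smooth* if it has a density bounded below by a positive constant on $[a,b]$.

A *crossing* is a self-avoiding path from the circle $\Gamma_0=\{x_1=0\}$ to the circle $\Gamma_L=\{x_1=L\}$ whose other sites lie strictly between them. A path $\pi$ has $|\pi|$ bonds and energy $E(\pi)=\sum_{e\in\pi}\tau_e$. Put

$$E=\min_\pi E(\pi),\qquad N=\min_\pi|\pi|, \tag{2.1}$$

where the minima run over open crossings. The optimal crossing is $\gamma$, with ties resolved by a fixed ordering of the crossings. Clearly $N\le|\gamma|\le(b/a)N$.

For $p\ge1/2$ an open crossing exists with probability bounded below. A bar denotes the average conditional on this event, and $\Delta E$, $\Delta N$ are the corresponding standard deviations. Brackets $\langle\cdot\rangle$ denote the average over energies at fixed $G$. Let $\gamma'$ be the optimal crossing for an independent set of energies on the same geometry. We study

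$$V=\langle E^2\rangle-\langle E\rangle^2,\qquad \Omega=\langle|\gamma\cap\gamma'|\rangle, \tag{2.2}$$

the variance at fixed geometry and the mean number of shared bonds.

Throughout, $L$ is large. The positive constants $c,C$ may depend on $\nu$ and $p$, and $\asymp$ means equality up to such constants. Probabilities in the two theorems are conditional on the existence of an open crossing.

**Theorem 1.** *Let $p=1/2$. There are $D_0>1$ and $\alpha>0$ such that the following hold.*

*(a) $\Delta E\asymp\Delta N\asymp(\overline{N^2})^{1/2}\ge cL^{D_0}$.*

*(b) $\overline V\asymp\overline\Omega\asymp\overline N$. Moreover $V,\Omega\le CN$ for every $G$, and for every $\theta>0$*

$$P\big(\min(V,\Omega)<\theta N\big)\le C\theta^{\alpha/2}+Ce^{-cL}. \tag{2.3}$$

*(c) For $k\ge1$, the mean fraction of bonds of $\gamma$ farther than $k$ from $\gamma'$ is at most $Ck^{-\alpha}$. With probability at least $1-L^{-c}$, each of the two paths lies within distance $L^{1-c}$ of the other.*

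*(d) If $\nu$ is smooth, the Kolmogorov distance between the law of $(E-\langle E\rangle)/\sqrt V$ given $G$ and the standard normal law tends to zero in probability.*

**Theorem 2.** *Let $p>1/2$ and let $\nu$ be smooth. Then $\overline V\le CL/\log L$. For every fixed $k$, the mean fraction of bonds of $\gamma$ within distance $k$ of $\gamma'$ tends to zero. The same holds with $\gamma'$ replaced by a shortest crossing chosen as a function of $G$.*

Besides the Harris and van den Berg–Kesten (BK) inequalities, we use three facts about $p=1/2$.

(F1) Rectangles of bounded aspect ratio are crossed by an open path, and likewise by a closed dual path, with probability bounded below [15]. Consequently $B(x,r)$ is joined to $\partial B(x,R)$ with probability at most $C(r/R)^\lambda$, for some $\lambda\in(0,1)$. By BK, the number of disjoint open paths across an annulus of fixed ratio has an exponential tail.

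(F2) There is a homeomorphism $\psi$ of $[0,1]$ with the following property [16, Theorem 1]. Consider any positively associated bond process invariant under the symmetries of $\mathbb Z^2$, and a $4u\times u$ rectangle with $u$ even. If the short crossing has probability $q$, the long crossing has probability at least $\psi(q)$.

(F3) There is $D_0>1$ such that, for each $q>0$, some $\kappa>0$ has the following property for all large $s$ [5, Theorem 1.3]. With probability at least $1-q$, every open path in $B(0,2s)$ of diameter at least $s$ needs at least $\kappa(s/u)^{D_0}$ boxes of radius $u$ to cover it, for all $1\le u\le s$.

Part (a) is elementary, and we prove it first. We force the path to make a long transverse excursion. Require closed dual paths in the long direction of the three rectangles

$$[0,L]\times[-\tfrac L2,0],\qquad[\tfrac L8,\tfrac L4]\times[\tfrac L2,4L],\qquad[\tfrac{3L}4,\tfrac{7L}8]\times[-\tfrac L2,3L].$$

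Require also open paths in the long direction of

$$[0,\tfrac{5L}8]\times[\tfrac L8,\tfrac{3L}8],\qquad[\tfrac{3L}8,\tfrac{5L}8]\times[\tfrac L8,\tfrac{27L}8],\qquad[\tfrac{3L}8,L]\times[\tfrac{25L}8,\tfrac{27L}8].$$

The two families of rectangles are disjoint on the cylinder. By (F1) and the Harris inequality, all this occurs with probability at least some $c_0>0$.

An open crossing then exists. The first wall prevents it from winding around the cylinder, and the other two force it to visit heights at most $L/2$ and at least $3L$. It therefore traverses two disjoint $L\times L$ squares vertically. The minimal energy across such a square is stochastically larger than $E$, as one sees by rotating the square. Thus, for every $m$,

$$c_0\le2P(E<m)+P(2m\le E<\infty). \tag{2.4}$$

Taking $m=2\overline E/3$ gives $(\Delta E)^2\ge c_0\overline E^{\,2}/18$, and hence $(\Delta E)^2\asymp\overline{E^2}\asymp\overline{N^2}$. The same argument applies to $N$. Finally, (F3) with $u=1$ gives $\overline N\ge cL^{D_0}$. This proves (a).

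## III. NEAR-OPTIMAL PATHS AT THE PERCOLATION THRESHOLD

In this section $p=1/2$, and $P$ and $\mathbb E$ are not conditioned on crossing. We first show that the optimal path seldom has a distant competitor of nearly equal energy. We then show that two optimal paths can separate only where such a competitor exists.

We need two counting estimates. The first is the Peierls bound. Attach to each point $z$ of a grid of spacing $u$ an event determined in $B(z,2u)$, and call $z$ *bad* if it occurs. There is an absolute $q_0>0$ such that, if these events have probability at most $q_0$, then

$$P(\text{some connected set of $n$ grid points containing a given point is at least half bad})\le e^{-n}. \tag{3.1}$$

Here diagonal neighbours count as adjacent. Indeed, there are at most $C^n$ choices for the set and its bad part, and at least $n/50$ of the bad points have disjoint boxes. We apply (3.1) to the connected set of grid points whose boxes $B(z,u)$ meet a given path.

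The second estimate is a greedy lattice animal bound in the spirit of ref. [17]. It holds for every $p$.

**Lemma 1.** *Fix $\beta\in(0,1]$. Let the events $I_x$ be determined in $B(x,5\ell)$, with $P(I_x)\le\exp(-\ell^\beta)$ and $\ell\ge\ell_0(\beta)$. With probability at least $1-\exp(-L^c)$, every crossing $\pi$ has at most $|\pi|\ell^{-5}$ sites at which $I_x$ occurs.*

*Proof.* Suppose a crossing with $n\ge L$ bonds has more. We can select $j=\lceil cn\ell^{-7}\rceil$ of these sites with disjoint boxes. Listed in order along the path, their successive displacements have total length at most $n$. There are at most $CL^2(Cn/j)^{2j}\le CL^2(C\ell^7)^{2j}$ such lists, and each occurs with probability at most $\exp(-j\ell^\beta)$. For large $\ell$ the total is at most $CL^2\exp(-j\ell^\beta/2)$. Since $j\ell^\beta\ge(j\ell^7)^{\beta/7}\ge cn^{\beta/7}$, summing over $n$ proves the claim. ∎

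Next, a long open path cannot be confined to a prescribed set of low density.

**Lemma 2.** *Let $S$ be a fixed set of bonds and $10\le R\le L$. The probability that $S$ contains an open path of diameter at least $R$ is at most $C|S|/R^2$.*

*Proof.* Put $\rho=\lfloor R/5\rfloor$. Let $\Pi_y$ be a smallest set of bonds meeting all open paths from $B(y,\rho)$ to $\partial B(y,2\rho)$, chosen covariantly under translations. Menger's theorem and (F1) give $\mathbb E|\Pi_y|\le C$. Hence $\mathbb E\sum_y|\Pi_y\cap S|\le C|S|$. An open path of diameter at least $R$ meets $\Pi_y$ for every $y$ within distance $\rho$ of its first site. If the path lies in $S$, the sum is therefore at least $\rho^2$. Markov's inequality concludes the proof. ∎

The following lemma is where the roughness of critical paths enters. With positive probability, going around a box is much shorter than any typical way of leaving it. Fix $\Lambda=2b/a$.

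**Lemma 3.** *There is $\eta>0$ such that, for every large $s$, some $t\ge s$ has both of these properties.*

*(i) With probability at least $\eta$, the annulus $B(0,4s)\setminus B(0,2s)$ contains an open circuit of at most $t$ bonds surrounding $B(0,2s)$.*

*(ii) With probability at least $1-q_0$, every open path from $B(0,s)$ to $\partial B(0,2s)$ has at least $\Lambda t$ bonds.*

*Proof.* We work on $\mathbb Z^2$. Let $K$ be a large constant, and choose an even $u\in[s/2K,s/K]$. Fix $q_1\le q_0$ smaller than the lower bound which (F1) gives for joining $B(0,u)$ to $\partial B(0,2u)$. Let $m\ge u$ be the least integer such that these sets are joined by an open path of at most $m$ bonds with probability at least $q_1$.

*Mark* every bond lying on an open path with at most $m$ bonds and diameter at least $u$. The marks are increasing functions of $G$, so they are positively associated, and their law has all the lattice symmetries. They cross a $4u\times u$ rectangle in the short direction with probability at least $q_1/4$. By (F2) they cross $[0,4u]\times[0,u]$ in the long direction with probability at least $2\eta_0:=\psi(q_1/4)$.

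From each site $x$ of this marked crossing choose an open arm to $\partial B(x,u/2)$, inside that box and with at most $m$ bonds. Take a maximal family of disjoint arms among these. By (F1) there is a constant $J$ such that, outside an event of probability $\eta_0$, every such family has at most $J$ members.

Assign to each site a member of the family which its own arm meets. Two sites with the same assignment are joined by at most $3m$ open bonds. Now start at the left end, move to the last site with the same assignment, advance by one bond, and repeat. This produces an open path of at most $4Jm$ bonds, which contains a long crossing of a fixed $4u\times2u$ rectangle. Such a short path thus exists with probability at least $\eta_0$.

Gluing $CK$ of these paths by the Harris inequality gives (i), with $t=C_1Km$ and $\eta=\eta_0^{CK}$. The constant $C_1\ge2$ does not depend on $K$.

For (ii) we use (F3). With probability at least $1-q_0/2$, every path in question meets $n\ge cK^{D_0}$ boxes $B(z,u)$ of the grid of spacing $u$. Call $z$ bad if $B(z,u)$ is joined to $\partial B(z,2u)$ by fewer than $m$ open bonds. This has probability less than $q_0$. By (3.1), outside an event of probability $CK^2\exp(-cK^{D_0})$, at least half of the $n$ points are not bad. Among these, $n/50$ have disjoint boxes $B(z,2u)$. The path therefore has at least $cK^{D_0}m$ bonds. Since $D_0>1$, a large $K$ gives (ii). ∎

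Let $d(\cdot,\cdot)$ be the minimal energy of an open path between two sites or sets. The least energy of a route through $B(y,r)$ is

$$X_y=\min_{z\in B(y,r)}\big[d(\Gamma_0,z)+d(z,\Gamma_L)\big]\ge E. \tag{3.2}$$

We now show that $X_y$ is unlikely to fall in any prescribed narrow window.

**Lemma 4.** *Let $B(y,4r)$ lie strictly between $\Gamma_0$ and $\Gamma_L$, and let $s\le r/10$ be large. Fix all energies in $[a,b]$, and fix the states of all bonds outside $B(y,4r)$. Then, for every $h$,*

$$P(h\le X_y<h+bs)\le C(s/r)^{\lambda/2}. \tag{3.3}$$

*Proof.* Consider the points $z\in y+s\mathbb Z^2$ with $2r\le|z-y|\le3r$. Let $F_z$ be the translate to $z$ of the event in Lemma 3(i). Call $z$ *slow* if the translate of the event in (ii) occurs.

The event $H=\{X_y<h\}$ is increasing. Call $z$ *decisive* if $H$ fails, but would hold after opening any one lattice circuit of the kind allowed in $F_z$.

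Suppose that $h\le X_y<h+bs$. Take a minimizing site in (3.2) and an optimal path from $\Gamma_0$ to it. If this path meets $B(z,s)$ for a slow $z$, it meets any allowed circuit about $z$ both before and afterwards. The portion in between has energy at least $a\Lambda t=2bt$, while the circuit has energy at most $bt$. Opening the circuit thus lowers $X_y$ by at least $bs$, so $z$ is decisive.

By (3.1), every open path from $\partial B(y,4r)$ to $B(y,r)$ meets at least $r/4s$ slow boxes, outside an event of probability $Ce^{-cr/s}$. Therefore

$$P(h\le X_y<h+bs)\le\frac{4s}r\sum_zP(z\text{ decisive})+Ce^{-cr/s}. \tag{3.4}$$

The event $H_z=H\cup\{z\text{ decisive}\}$ is increasing, and $H_z\cap F_z\subset H$. The Harris inequality gives $P(H\cap F_z)\ge P(H_z)P(F_z)$. With $f_z=1_{F_z}-P(F_z)$, it follows that

$$\eta\,P(z\text{ decisive})\le\mathbb E[1_Hf_z]. \tag{3.5}$$

We bound the sum of the right-hand sides by a revealment argument of the type due to O'Donnell and Servedio [18]. Let $J_z$ be the event that $B(z,4s)$ is joined to $\partial B(y,4r)$. It does not depend on the bonds of $B(z,4s)$, and $P(J_z)\le C(s/r)^\lambda$. When $J_z$ fails, those bonds do not affect $H$ either. Hence $\mathbb E[1_Hf_z]=\mathbb E[1_Hf_z1_{J_z}]$.

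If $B(z,4s)$ and $B(z',4s)$ are disjoint, then $f_z1_{J_z}$ and $f_{z'}1_{J_{z'}}$ are orthogonal. To see this, split $J_z\cap J_{z'}$ according to whether the first box is reached from $\partial B(y,4r)$ without using bonds of either box. The part on which it is so reached does not depend on the bonds of the second box. On the other part the second box is so reached, and that part does not depend on the bonds of the first. In each case one centred factor averages to zero.

Divide the grid into $81$ classes with disjoint boxes and apply the Cauchy–Schwarz inequality in each. We obtain

$$\sum_z\mathbb E[1_Hf_z]\le C\Big(\sum_zP(J_z)\Big)^{1/2}\le C(r/s)^{1-\lambda/2}.$$

Together with (3.4) and (3.5), this proves (3.3). ∎

We can now deal with the selection of the environment by the path. Fix the energies and a crossing $\pi$. Given that $\pi$ is open, $A=\{\gamma=\pi\}$ is a decreasing event of the remaining bonds. By the Harris inequality, conditioning on $A$ can only lower the probability of an increasing event of those bonds. A similar use of monotonicity around a geodesic appears in ref. [19].

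**Lemma 5.** *Let $y$ lie between $\Gamma_0$ and $\Gamma_L$, with $B(y,8r)$ disjoint from $\pi\cup\Gamma_0\cup\Gamma_L$. For $s$ as in Lemma 4 and any fixed energies,*

$$P(X_y<E+bs\mid\gamma=\pi)\le C(s/r)^{\lambda/2}. \tag{3.6}$$

*Proof.* Keep $\pi$ open. Let $A'\supset A$ be the event that $\pi$ is the optimal crossing once all bonds of $B(y,4r)$ are closed. It is decreasing and independent of those bonds.

If $A'$ occurs and no open path joins $B(y,4r)$ to $\partial B(y,8r)$, then $A$ occurs. By (F1) and the Harris inequality, $P(A)\ge cP(A')$. Since $X_y\ge E(\pi)$ on $A$, Lemma 4 gives

$$P(A,\ X_y<E(\pi)+bs)\le P\big(A',\ E(\pi)\le X_y<E(\pi)+bs\big)\le C(s/r)^{\lambda/2}P(A').$$

Dividing by $P(A)$ completes the proof. ∎

We turn to the comparison of two optimal paths. For later use, let $\tau$ and $\tau'$ be two families of independent energies of law $\nu$, coupled in *any* way independent of $G$. Primes refer to $\tau'$.

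Choose a maximal list of sites which $\gamma$ and $\gamma'$ visit in the same order. It cuts the paths into pairs $(\sigma,\sigma')$ of corresponding pieces with common ends $u,v$. For the first pair $u$ stands for $\Gamma_0$, and for the last pair $v$ stands for $\Gamma_L$. By maximality, the two pieces of a pair share no further site.

The *size* of a pair is the diameter of $\sigma\cup\sigma'$. One of the two pieces has diameter at least half the size. Optimality gives $a|\sigma|\le b|\sigma'|$ and $a|\sigma'|\le b|\sigma|$. Let $Y_k$ be the number of bonds of $\gamma$ in pairs of size greater than $k$.

**Proposition 6.** *There is $\alpha>0$ such that, for all $k\ge1$ and all such couplings,*

$$\overline{Y_k/N}\le Ck^{-\alpha},\qquad\overline{Y_k}\le Ck^{-\alpha}\,\overline N. \tag{3.7}$$

*The probability that some pair has size greater than $L^{1-\alpha/4}$ is at most $CL^{-\alpha/4}$.*

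*Proof.* Put $\delta=\lambda/16$, $\epsilon=\lambda\delta/10$ and $\alpha=\lambda\epsilon/4$. For a dyadic scale $\ell$ between a large constant and $4L$, set

$$w=\ell^{1-\delta},\qquad r=\lfloor\ell^{1-\epsilon}\rfloor,\qquad s=\lceil4w/b\rceil,\qquad B_x=B(x,2\ell).$$

Write $d_x$ for minimal energies of open paths inside $B_x$.

*Regular sites.* For $j\in\{1,10r\}$, put $\rho_j=\lfloor\sqrt{j\ell}\rfloor$. Let $U_j$ be the set of sites $z\in B_x$ such that $B(z,j)$ is joined to $\partial B(z,\rho_j)$. Colour the sites with $O(\rho_j^2)$ colours, so that sites of one colour have disjoint boxes $B(z,\rho_j)$. Each colour has $O(\ell/j)$ sites, which belong to $U_j$ independently with probability at most $C(j/\ell)^{\lambda/2}$. The binomial tail bound gives

$$|U_j|\le C\ell^2(j/\ell)^{\lambda/4},\qquad j\in\{1,10r\}, \tag{3.8}$$

outside an event of probability $C\ell^2\exp(-c\ell^{\epsilon/2})$.

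A self-avoiding open path in $B_x$ either lies in $U_1$ or is contained in a box of radius $\rho_1$. Under (3.8) it therefore has at most $C\ell^{2-\lambda/4}$ bonds. Given $G$, each finite $d_x(u,v)$ is then a concave function of the energies with squared Lipschitz constant at most $C\ell^{2-\lambda/4}$. Here $u$ and $v$ may be sites or boundary circles.

By Talagrand's inequality [20, Theorem 6.6], a concave $M$-Lipschitz function of independent variables in $[a,b]$ differs from its median by more than $h$ with probability at most $4\exp(-ch^2/M^2)$. Thus all finite $d_x(u,v)$ are within $w/2$ of their medians, outside an event of probability $C\ell^4\exp(-c\ell^{\lambda/8})$.

Call $x$ *regular* if this holds for both $\tau$ and $\tau'$, and (3.8) holds as well. At a regular site,

$$|d_x(u,v)-d'_x(u,v)|\le w \tag{3.9}$$

whenever these are finite. Apply Lemma 1 separately to $(G,\tau)$ and $(G,\tau')$. With probability at least $1-2\exp(-L^c)$, every crossing $\pi$ has at most $2|\pi|\ell^{-5}$ irregular sites.

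*Exposed sites.* Let $S_x$ consist of the bonds of $B_x$ with both ends within distance $10r$ of $\gamma\cup\Gamma_0\cup\Gamma_L$. A site of $B_x$ within distance $10r$ of $\gamma$ belongs to $U_{10r}$. Hence, at a regular site,

$$|S_x|\le C_2\ell^{2-\alpha}. \tag{3.10}$$

Call a site $x$ of $\gamma$ *exposed* if (3.10) holds and at least one of the following occurs:

1. $S_x\setminus\gamma$ contains an open path of diameter at least $\ell/5$;
2. some $z\in B_x$ between the two circles, farther than $10r$ from $\gamma\cup\Gamma_0\cup\Gamma_L$, satisfies $d(\Gamma_0,z)+d(z,\Gamma_L)\le E+3w$.

Condition on $\tau$ and $\gamma$, which determines $S_x$. The first event is increasing, so Lemma 2 bounds its conditional probability by $C\ell^{-\alpha}$. For the second, cover the admissible sites by $C(\ell/r)^2$ boxes of radius $r$ centred at admissible sites, and use Lemma 5. Since $(\delta-\epsilon)\lambda/2\ge4\epsilon$, we get

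$$P(x\text{ exposed}\mid\tau,\gamma)\le C\ell^{-\alpha}+C(\ell/r)^2(s/r)^{\lambda/2}\le C\ell^{-\alpha}. \tag{3.11}$$

*A large pair forces exposure.* Consider a pair of size in $(\ell/2,\ell]$ with $\operatorname{diam}\sigma'\ge\operatorname{diam}\sigma$. We claim that every regular site $x$ of $\gamma$ within distance $\ell$ of $\sigma$ is exposed.

Both pieces lie in $B_x$ and are optimal for their own energies, so (3.9) gives $E'(\sigma')\le E(\sigma)+w$. For a site $z$ of $\sigma'$, it also gives

$$d_x(u,z)+d_x(z,v)\le E'(\sigma')+2w\le E(\sigma)+3w.$$

Adding the rest of $\gamma$, we find

$$d(\Gamma_0,z)+d(z,\Gamma_L)\le E+3w. \tag{3.12}$$

The piece $\sigma'$ may meet $\gamma$ outside $\sigma$, but only near its ends. Indeed, suppose that $z\in\sigma'$ precedes $u$ on $\gamma$. Then

$$E(\sigma)\le d(z,v)\le d'_x(z,v)+w\le E(\sigma)+2w-E'(\sigma'[u,z]).$$

So $z$ is at most $2w/a$ steps from $u$ along $\sigma'$. Sites following $v$ on $\gamma$ are treated symmetrically.

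Removing $\lceil2w/a\rceil+1$ bonds from each end of $\sigma'$ thus leaves an open path disjoint from $\gamma$, of diameter at least $\ell/5$. If it lies in $S_x$, the first alternative holds. Otherwise (3.12) gives the second. This proves the claim.

*Summation.* Let $Z_\ell$ count the sites of $\gamma$ that are irregular or exposed on scale $\ell$. Define $Z'_\ell$ in the same way for $\gamma'$. Pairs in which $\sigma'$ has the larger diameter are counted by $Z_\ell$. For the other pairs we apply the claim with the two paths interchanged and use $|\sigma|\le(b/a)|\sigma'|$. Hence, for large $k$,

$$Y_k\le\sum_{\ell>k}\big(Z_\ell+(b/a)Z'_\ell\big),$$

with the sum over dyadic $\ell\le4L$. Equation (3.11) and the bound on irregular sites give $\overline{Z_\ell/N}\le C\ell^{-\alpha}$ and $\overline{Z_\ell}\le C\ell^{-\alpha}\overline N$, and likewise for $Z'_\ell$. The exceptional event of Lemma 1 is negligible here, because $Z_\ell\le CL^2$ and $\ell\le4L$. Summation proves (3.7), and bounded $k$ is covered by enlarging $C$.

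Finally, for $\ell\ge L^{1-\alpha/4}$ all sites of the strip are regular outside an event of probability $\exp(-L^c)$. By the claim, it suffices to test for exposure a maximal $\ell$-separated set of sites on each path. These sets have $O(L^2/\ell^2)$ elements, and the sum of $(L/\ell)^2\ell^{-\alpha}$ over these scales is $O(L^{-\alpha/4})$. ∎

For independent $\tau$ and $\tau'$, Proposition 6 contains Theorem 1(c).

## IV. ENERGY FLUCTUATIONS AT FIXED GEOMETRY

As a function of a single bond energy,

$$E=\text{const}+\min(\tau_e,g_e), \tag{4.1}$$

where the constant and $g_e\le\infty$ do not depend on $\tau_e$. The bond belongs to $\gamma$ if $\tau_e<g_e$, and does not if $\tau_e>g_e$. Raising $\tau_e$ affects $E$ only if $e\in\gamma$, so the Efron–Stein inequality gives $V\le(b-a)^2\langle|\gamma|\rangle\le CN$. The bound $\Omega\le CN$ is immediate.

For the lower bounds, choose $\tau_-<\tau_+$ such that $[a,\tau_-]$ and $[\tau_+,b]$ both have positive probability. Call a bond *costly* if $\tau_e\ge\tau_+$, and put

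$$p_e=P(e\in\gamma,\ e\text{ costly}\mid G).$$

By (4.1), the function $\langle E\mid\tau_e\rangle$ is nondecreasing and rises by at least $(\tau_+-\tau_-)p_e$ between $\tau_-$ and $\tau_+$. These functions, once centred, are orthogonal projections of $E$. Also $\Omega=\sum_eP(e\in\gamma\mid G)^2$. Thus, for every $p$,

$$\min(V,\Omega)\ge c\sum_ep_e^2. \tag{4.2}$$

Now let $p=1/2$. The open bonds that are not costly are subcritical. By Kesten's estimate [21, Proposition 5.8], there is $c>0$ such that all self-avoiding $L$-step paths from a given site contain at least $cL$ closed or costly bonds, outside an event of probability $Ce^{-cL}$. We sum over starting sites and cut $\gamma$ into segments of $L$ steps. It follows that $\gamma$ has at least $c_1N$ costly bonds, with $c_1\le1$, outside an event $\mathcal K$ of probability $Ce^{-cL}$.

Let $W$ be the set of bonds which, given $G$, lie within distance $k$ of the independent path $\gamma'$ with probability at least $1/2$. This set depends on the geometry alone, and

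$$|W|\le Ck^2N,\qquad\langle|\gamma\setminus W|\rangle\le2\langle Y_k\rangle.$$

Put $T_k=\langle Y_k\rangle+NP(\mathcal K\mid G)$. Then $\sum_{e\in W}p_e\ge c_1N-2T_k$. By (4.2) and the Cauchy–Schwarz inequality,

$$\min(V,\Omega)\ge cN/k^2\qquad\text{whenever }T_k\le c_1N/4. \tag{4.3}$$

By (3.7), the condition in (4.3) fails with probability at most $Ck^{-\alpha}+Ce^{-cL}$. Taking $k\asymp\theta^{-1/2}$ gives (2.3). The geometries on which it fails contribute at most $4\overline{T_k}/c_1$ to $\overline N$. For a large fixed $k$ this is less than $\overline N/2$, so $\overline V,\overline\Omega\ge c\overline N$. Part (b) is proved.

For part (d), let $\nu$ be smooth. We show that $E$ is almost a sum of independent local terms. Fix $k$, partition the cylinder into cells with sides between $k^2$ and $2k^2$, and translate the partition uniformly at random. Each bond is assigned to the cell of its left or lower end. A given bond is within distance $k+1$ of another cell with probability at most $C/k$.

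For a fixed partition, let $\tau_{\mathcal B}$ denote the energies in the cell $\mathcal B$, and write

$$E-\langle E\rangle=\sum_{\mathcal B}\big(\langle E\mid\tau_{\mathcal B}\rangle-\langle E\rangle\big)+R. \tag{4.4}$$

Let $D_ef$ be $f$ minus its average over $\tau_e$, and let $\mathcal B(e)$ be the cell of $e$. The Efron–Stein inequality gives

$$\langle R^2\rangle\le\sum_e\Big\langle\big(D_eE-\langle D_eE\mid\tau_{\mathcal B(e)}\rangle\big)^2\Big\rangle. \tag{4.5}$$

Construct $\tau'$ by keeping the energies of each cell with probability $1/2$ and resampling them otherwise. Expand a function $f$ into orthogonal components $f_I$, indexed by the sets $I$ of cells on which they depend. Then

$$\big\langle(f(\tau)-f(\tau'))^2\mid\mathcal B\text{ kept}\big\rangle=2\sum_I\big(1-2^{-|I\setminus\{\mathcal B\}|}\big)\langle f_I^2\rangle\ge\big\langle(f-\langle f\mid\tau_{\mathcal B}\rangle)^2\big\rangle.$$

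We apply this to $f=D_eE$. Let $\hat g_e$ be the point of $[a,b]$ nearest to $g_e$. When $\mathcal B(e)$ is kept, (4.1) gives

$$|D_eE(\tau)-D_eE(\tau')|\le|\hat g_e-\hat g'_e|\le b-a.$$

The common value $\tau_e=\tau'_e$ is independent of $(g_e,g'_e)$. By smoothness it falls between them with conditional probability at least $c|\hat g_e-\hat g'_e|$. In that case $e$ belongs to exactly one of the two optimal paths. So (4.5) becomes

$$\langle R^2\rangle\le C\big\langle\#\{e\in\gamma\,\triangle\,\gamma':\ \mathcal B(e)\text{ kept}\}\big\rangle. \tag{4.6}$$

Suppose such a bond is farther than $k+1$ from all other cells and lies in a pair of size at most $k$. Then $\tau=\tau'$ on both pieces, and optimality forces $E(\sigma)=E(\sigma')$. The pieces are different, so this has probability zero. Proposition 6 applies to the present coupling. Averaging also over the partition, we obtain

$$\overline{\langle R^2\rangle/N}\le C(k^{-\alpha}+k^{-1}). \tag{4.7}$$

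Given $G$ and the partition, the terms of the sum in (4.4) are independent, centred and bounded by $Ck^4$. Their total variance is $V-\langle R^2\rangle$. When $\langle R^2\rangle\le V/2$, the Berry–Esseen and Chebyshev inequalities bound the Kolmogorov distance in (d) by

$$Ck^4V^{-1/2}+C\big(\langle R^2\rangle/V\big)^{1/3}.$$

Use (2.3), (4.7) and $N\ge L$, and let first $L\to\infty$ and then $k\to\infty$. This completes the proof of Theorem 1.

We finally take $p>1/2$ and prove Theorem 2. The variance bound follows the averaging method of Benjamini, Kalai and Schramm [11], with the binary encoding of ref. [22]. We use the inequality of Falik and Samorodnitsky [23] for a bounded function of countably many fair bits:

$$\operatorname{Var}f\;\log\frac{\operatorname{Var}f}{\sum_i\|\partial_if\|_1^2}\le C\sum_i\|\partial_if\|_2^2, \tag{4.8}$$

where $\partial_if$ is the change produced by flipping bit $i$.

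Two standard properties of $p>1/2$ are needed [15, Chapter 11]. First, an $L\times L$ square has $cL$ bond-disjoint open crossings, outside an event of probability $e^{-cL}$. This gives $\overline N\le CL$. Second, $B(x,\ell)\setminus B(x,\ell/2)$ contains an open circuit surrounding $B(x,\ell/2)$, outside an event of probability $Ce^{-c\ell}$.

Set $\tilde E=\min(E,L^3)$, and let $\Delta_e$ be the increase of $\tilde E$ when $e$ is closed rather than open. If an end of $e\in\gamma$ is surrounded by such a circuit with $\ell\le L/4$, then $\Delta_e\le C\ell^2$. Indeed, we can reroute $\gamma$ along the circuit. If the circuit encloses an end of $\gamma$, it meets the corresponding boundary circle, and we start or stop there.

Apply Lemma 1 to the absence of circuits, on all large dyadic scales up to $L/4$. On the largest of these scales it allows no exceptional site. With probability at least $1-\exp(-L^c)$ we therefore have

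$$\sum_{e\in\gamma}(\Delta_e+\Delta_e^2)\le C|\gamma|\Big(1+\sum_\ell\ell^4\ell^{-5}\Big)\le C|\gamma|.$$

Encode the state and the energy of each bond by the binary digits of two uniform variables. Flipping the $j$th state digit changes the state with probability at most $2^{1-j}$. By smoothness, flipping the $j$th energy digit changes $\tau_e$ by at most $C2^{-j}$. In either case $\tilde E$ changes only if $e$ is on the optimal path in the more favourable configuration. Consequently

$$\sum_i\|\partial_i\tilde E\|_1+\sum_i\|\partial_i\tilde E\|_2^2\le CL. \tag{4.9}$$

Let $\Phi$ be the average of the $m=\lfloor L^{1/8}\rfloor$ translates of $\tilde E$ by $0,\dots,m-1$ steps along the axis. An open circuit on scale $4m$ about the end of a crossing extends it by $m$ columns, at a cost of at most $Cm^2$. Such circuits exist about all relevant sites outside an event of probability $\exp(-L^c)$. Hence $\mathbb E(\Phi-\tilde E)^2\le Cm^4\le C\sqrt L$.

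By convexity, $\Phi$ also satisfies (4.9). Averaging over the $m$ translations and the $4L$ rotations of the cylinder gives $\|\partial_i\Phi\|_1\le CL/(4Lm)$ for each $i$. Thus $\sum_i\|\partial_i\Phi\|_1^2\le CL/m$. By (4.8), either $\operatorname{Var}\Phi\le L/\sqrt m$ or $\operatorname{Var}\Phi\le CL/\log L$. It follows that

$$\overline V\le C\operatorname{Var}\tilde E\le CL/\log L. \tag{4.10}$$

Let now $W$ be the set of bonds within distance $k$ of a shortest crossing, or of the independent path $\gamma'$. Given $G$ it is independent of $\tau$, and $\overline{|W|}\le Ck^2L$. For smooth $\nu$, any $\tau_+\in(a,b)$ can be used in (4.2). Separating the costly bonds from the others, we find

$$\overline{|\gamma\cap W|}\le\nu([a,\tau_+))\,\overline{|W|}+\overline{|W|}^{\,1/2}\Big(\sum_e\overline{p_e^2}\Big)^{1/2}\le Ck^2L\,\nu([a,\tau_+))+\frac{C(\tau_+)\,kL}{\sqrt{\log L}}.$$

Divide by $L\le|\gamma|$, let $L\to\infty$, and then let $\tau_+\downarrow a$. This proves Theorem 2.

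## V. CONCLUSIONS

We have shown that the optimal energy at threshold fluctuates on two separate scales. The total fluctuation has the order of the minimal length, while the bond energies contribute the square root of that length. Our statements compare these quantities directly and do not assume that any exponent exists. Under the usual assumption that the moments of $N$ scale with a single exponent, they read

$$\Delta E\sim L^{D_{\min}},\qquad\overline V^{\,1/2}\sim L^{D_{\min}/2}. \tag{5.1}$$

With the numerical value of ref. [7], the two exponents are about $1.131$ and $0.565$. The dominance of geometry proposed in ref. [4] is confirmed. The value $\omega=1$ suggested there by the self-affine scaling relation is excluded by Theorem 1(a), even without that assumption.

A Euclidean counterpart of the detachment probability of ref. [4] is the mean fraction of $\gamma$ farther than $k$ from $\gamma'$, with the limit $L\to\infty$ taken before $k\to\infty$. For smooth energy distributions it equals $0$ at $p_c$ and $1$ for every $p>p_c$. With this definition the transition is a jump, and no crossover exponent is associated with it.

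Some questions remain open here. At threshold we have proved that the geometry determines the optimal path up to small loops, but not that the path so determined is the one of minimal length. The central limit theorem and Theorem 2 require a smooth energy distribution, whereas parts (a)–(c) of Theorem 1 hold for every nondegenerate law on $[a,b]$. Finally, our arguments do not give the exponent $\omega=1/3$ expected above threshold.
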